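# Disconnected Chebyshev Suns

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study the connectedness of *Chebyshev suns*. These are the sets in which every point of the space has exactly one nearest point, and that point remains nearest along the whole ray through the point being approximated. We prove that $\ell^1(\mathfrak c)$ and the dual of $C[0,1]$ contain infinite Chebyshev suns that are totally disconnected. In particular, strict suns in Banach spaces need not be connected. More generally, the connected components of Chebyshev suns in Banach spaces are, up to isometry, exactly the connected complete metric spaces. We also obtain Chebyshev suns with any finite number of components, each uniformly close to a convex set. The main tool is an equivalent metric that agrees with the norm distance along a partition of the space into lines and is strictly smaller elsewhere.

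## 1. Introduction

A central task of nonlinear approximation is to recognize a best approximant when the approximating set is not convex. Efimov and Stechkin [8] singled out the geometric property that makes this possible. A nearest point $y$ to $p$ in a set $M$ is a *luminosity point* if it is also nearest to every point of the ray that leaves $y$ through $p$. A *sun* offers a luminosity point to each $p\notin M$. A *strict sun* is a sun in which all nearest points are luminosity points, and a *Chebyshev sun* is a sun in which nearest points are unique. Among sets that have nearest points, strict suns are those whose best approximants are characterized by the Kolmogorov criterion. Closed convex subsets of a Hilbert space are Chebyshev suns, and so are the rational functions of a given type in $C[0,1]$. We refer to Vlasov [15] and Alimov and Tsar'kov [3] for surveys.

In a smooth space every sun is convex. In general it is natural to ask how much of convexity survives, and the first property to test is connectedness. Koshcheev proved that suns are connected when the space is finite-dimensional [10], when the sun is compact, and when the space is a uniformly non-square Banach space [11]. Brown [5] obtained path-connectedness in finite dimension, and Alimov [1] obtained it in $c_0$.

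The negative results concern the two defining properties separately. Dunham [7] found a Chebyshev set in $C[0,1]$ with an isolated point, and Klee [9] found an infinite discrete Chebyshev set in $\ell^1(\mathfrak c)$, where $\mathfrak c=2^{\aleph_0}$. Neither set is a sun. On the other side, Koshcheev [12] constructed a disconnected sun in a Banach space. More recently, Tsar'kov [14] found a sun in dimension four whose intersection with some ball is disconnected. To the best of our knowledge, it has remained open since the 1970s whether a strict sun, and in particular a Chebyshev sun, must be connected.

The present paper answers this question in the negative, and in a strong form: *the space $\ell^1(\mathfrak c)$ contains an infinite Chebyshev sun all of whose connected components are points.*

Section 2 presents two examples that locate the difficulty, and Section 3 fixes the setting. In Section 4 we construct a metric adapted to a partition of the space into lines (Theorem 1). In Section 5 we use it to enlarge an arbitrary closed set to a Chebyshev sun without creating new nontrivial connected subsets (Theorem 2). This gives the statement above, together with a characterization of the components of Chebyshev suns. Section 6 treats suns with finitely many, nearly convex components (Theorem 3). All our spaces are nonseparable, and the separable case is among the questions left open in Section 7. The proofs are collected in the Appendix.

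Throughout, spaces are real, $d$ is the distance induced by the norm, and $P_M(p)$ is the set of points of $M$ nearest to $p$.

## 2. Two motivating examples

### 2.1. Sets with isolated points

In a strict sun, local best approximants are global ones; see Brosowski and Deutsch [4]. The following standard consequence restricts the ways in which a strict sun can split.

**Proposition 1.** *Let a strict sun $M$ be the union of two disjoint nonempty closed sets $A$ and $B$. Then no point of $B$ has a nearest point in $A$.*

Thus neither piece can be a point or a compact set. This excludes the sets of Dunham and Klee.

### 2.2. A minimum of two convex functions

Let $\Gamma$ be the disjoint union of two uncountable sets $\Gamma_1$ and $\Gamma_2$, and let $e_\gamma$ be the unit vectors of $\ell^1(\Gamma)$. Define
$$
H_i(p)=1+\sum_{\gamma\in\Gamma_i}p(\gamma)+\sum_{\gamma\notin\Gamma_i}|p(\gamma)|,\qquad H=\min\{H_1,H_2\}.
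$$
Each $H_i$ is convex and $1$-Lipschitz, and $H_1+H_2\ge2$. Hence $N=\{H\le0\}$ is the union of two disjoint nonempty closed convex sets.

This disconnected set is a sun. Given $p\notin N$, choose $i$ with $H_i(p)=H(p)$ and then $\gamma\in\Gamma_i$ with $p(\gamma)=0$. We have
$$
H(p+te_\gamma)=H(p)+t\qquad t\in\mathbb R .
$$
Since $H$ is $1$-Lipschitz, $p-H(p)e_\gamma$ is a luminosity point for $p$.

However, $N$ is not a strict sun. Every point has a nearest point in $\{H_1\le 0\}$, reached by moving along $-e_\gamma$ with $\gamma\in\Gamma_1$, so Proposition 1 applies.

The example shows that an unused coordinate gives a solar ray for free. It also shows the obstacle: the $\ell^1$ norm is additive along many broken lines, and this creates nearest points that are not luminosity points. We have to remove all of these while keeping the rays.

## 3. Suns and lines: basic definitions

**Definition 1.** A nonempty subset $M$ of a normed space is:

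1. a *Chebyshev set* if $P_M(p)$ is a singleton for every $p$;
2. a *sun* if for every $p\notin M$ there is $y\in P_M(p)$ such that $y\in P_M(y+\lambda(p-y))$ for all $\lambda\ge0$;
3. a *strict sun* if for every $p\notin M$ the set $P_M(p)$ is nonempty and each of its elements has the property in 2.

A *Chebyshev sun* is a set that satisfies 1 and 2, and hence 3.

All these sets are closed, because every point has a nearest point in them.

From now on, $\kappa$ is an infinite cardinal with $\kappa^{\aleph_0}=\kappa$, viewed as an initial ordinal, and $Y$ is a Banach space of cardinality $\kappa$. We work in
$$
X=Y\oplus_1\ell^1(\kappa),
$$
which also has cardinality $\kappa$. The basic case is $\kappa=\mathfrak c$ and $Y=\mathbb R$, in which $X$ is isometric to $\ell^1(\mathfrak c)$.

For $\beta<\kappa$, let $e_\beta$ be the corresponding unit vector and $p(\beta)$ the corresponding coordinate of $p\in X$. For $\beta\le\kappa$, set
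$$
X_\beta=\{p\in X\mid p(\gamma)=0\text{ for all }\gamma\ge\beta\},
$$
and let $\Pi_\beta:X\to X_\beta$ be the natural projection. Thus $X_0=Y$ and $X_\kappa=X$. If $\beta$ is a limit ordinal, then $\Pi_\alpha p\to\Pi_\beta p$ as $\alpha\uparrow\beta$.

**Proposition 2.** *There are points $x_\beta\in X_\beta$, for $\beta<\kappa$, such that the lines $L_\beta=x_\beta+\mathbb Re_\beta$ form a partition of $X$.*

The proof spends one new coordinate on each point not yet covered. This device comes from Klee's construction [9]. We fix such a partition, and the word *line* will refer to one of its members.

## 4. A metric adapted to the lines

We first need Lipschitz functions whose slope is $\pm1$ along the lines and which contract every other pair of points.

**Proposition 3.** *For each $s\in\{-1,1\}^\kappa$ there is a function $G_s:X\to\mathbb R$ such that:*

1. *$G_s(x_\beta+te_\beta)=G_s(x_\beta)+s_\beta t$ for all $\beta<\kappa$ and $t\in\mathbb R$;*
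2. *$|G_s(p)-G_s(q)|<\|p-q\|$ whenever $p$ and $q$ lie on different lines;*
3. *the restriction of $G_s$ to $X_\beta$ depends only on $(s_\alpha)_{\alpha<\beta}$, and for each $p$ the map $s\mapsto G_s(p)$ is continuous in the product topology.*

The function is built one coordinate at a time. It is zero on $Y$ and, for $z\in X_\beta$ and $\tau=s_\beta t$,
$$
G_s(z+te_\beta)=G_s(z)+\tau-\tanh|\tau|\,\tanh\big(G_s(z)-G_s(x_\beta)\big)-\tanh\tau\,\tanh\|z-x_\beta\|. \tag{1}
$$
The delicate point is that strict inequalities can be lost at limit ordinals. Formula (1) prevents this. When the same vector $te_\beta$ is added to two points of $X_\beta$, the slack in the Lipschitz inequality keeps at least a fraction $1-\tanh|t|$ of its value. Along an element of $\ell^1$, these fractions have a positive product.

The upper envelope of the functions $|G_s(p)-G_s(q)|$, averaged with the norm distance, is the metric we want.

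**Theorem 1.** *There is a metric $\rho$ on $X$ with the following properties.*

(a) *$\frac34\|p-q\|\le\rho(p,q)\le\|p-q\|$ for all $p,q\in X$. Equality holds on the right if, and only if, $p$ and $q$ lie on the same line.*

(b) *For all $\beta<\kappa$, $z\in X_\beta$, and $t\in\mathbb R$,*
$$
\rho(x_\beta+te_\beta,z)=|t|+\rho(x_\beta,z).
$$

(c) *For all $\beta<\kappa$, $z\in X_\beta$, and $p\in X$,*
$$
\rho(p,z)\ge\rho(\Pi_\beta p,z)+\tfrac12\|p-\Pi_\beta p\|.
$$

Property (b) is shared by the norm, and it produces solar rays. Property (a) produces uniqueness: if a $\rho$-nearest point to $p$ lies on the line of $p$, then in the norm it is strictly nearer than every competitor on another line.

## 5. Chebyshev suns with prescribed components

Let $C$ be a nonempty closed subset of $Y$. Define recursively
$$
M_\beta=C\cup\{y_\alpha\mid\alpha<\beta\},\qquad r_\beta=\rho(x_\beta,M_\beta),\qquad y_\beta=x_\beta+r_\beta e_\beta, \tag{2}
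$$
and put $M=M_\kappa$. In words, $x_\beta$ receives a new approximant, placed on its own line and exactly as far from it as the set constructed so far.

**Theorem 2.** *The set $M$ is a Chebyshev sun in $X$. Moreover:*

(i) *$M\cap L_\beta=\{y_\beta\}$, and $P_M(p)=\{y_\beta\}$ for all $p\in L_\beta$;*

(ii) *$M\cap Y=C$;*

(iii) *for all $m\in M\setminus C$ and $m'\in M\setminus\{m\}$, there is a partition $M=A\cup B$ with $m\in A$, $m'\in B$, and $d(A,B)>0$.*

*In particular, the connected components of $M$ are the components of $C$ and the points of $M\setminus C$.*

The choice $C=\{0\}$ answers the question of the Introduction. The answer then passes to every space that has $\ell^1(\mathfrak c)$ as an $\ell^1$-summand.

**Corollary 1.** *For every Banach space $Z$, the space $\ell^1(\mathfrak c)\oplus_1Z$ contains a totally disconnected Chebyshev sun of cardinality $\mathfrak c$. This applies to $\ell^1(\Gamma)$ whenever $|\Gamma|\ge\mathfrak c$, and to $C(Q)^*$ whenever $Q$ is a compact Hausdorff space with $|Q|\ge\mathfrak c$.*

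Letting $C$ vary shows that the components of a Chebyshev sun obey only the obvious restrictions.

**Corollary 2.** *For a nonempty metric space $S$, the following are equivalent:*

(i) *$S$ is isometric to a connected component of a Chebyshev sun in some Banach space;*

(ii) *$S$ is complete and connected.*

**Remark 1.** Identify $P_M(p)$ with its only element. If $p$ and $q$ lie on different lines, then $p-P_M(p)$ and $q-P_M(q)$ have disjoint supports, so
$$
\|P_M(p)-P_M(q)\|\ge d(p,M)+d(q,M)-\|p-q\|.
$$
Hence the metric projection is discontinuous at every $p\notin M$, with the largest possible jump $2d(p,M)$.

## 6. Chebyshev suns with nearly convex components

The set of Section 2.2 fails to be a strict sun, but a small perturbation of a set of the same kind is a Chebyshev sun.

**Theorem 3.** *For every integer $n\ge2$ and every $\varepsilon\in(0,\frac12)$, the space $X$ contains a Chebyshev sun with exactly $n$ connected components, at mutual distances at least $1$. Each component is bi-Lipschitz homeomorphic to a closed half-space of $X$ and is within Hausdorff distance $\varepsilon$ of a closed convex set.*

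The sun is the set $\{F\le0\}$, where
$$
F=H+\varepsilon\tanh(G-H).
$$
Here $H$ is a minimum of $n$ convex functions and $G$ is one of the functions of Proposition 3. Both have slope $1$ along every line, so $F$ does too. The function $F$ takes its coarse shape from $H$ and its strict contractivity from $G$. The use of minima of convex translation-invariant functions, and of monotone aggregations of such functions, is familiar from the theory of risk measures; see Castagnoli et al. [6].

## 7. Concluding remarks

Uniqueness of nearest points and solarity, even together, do not force a set in a Banach space to be connected. Specifically:

- an infinite Chebyshev sun can be totally disconnected, although it cannot have an isolated point;
- every connected complete metric space occurs as a component of a Chebyshev sun;
- a disconnected Chebyshev sun can be uniformly close to a finite union of convex sets.

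The method needs a continuum of coordinates. We do not know whether a separable Banach space, or a reflexive one, can contain a disconnected strict sun. By [11], such a space cannot be uniformly non-square. For strict suns in low dimension, much stronger connectedness properties hold; see Alimov [2].

Cardinality is a real constraint for related objects. Koszmider and Szewczak [13] show that a Chebyshev set in $\ell^1(\Gamma)$ with at least two points has at least $\mathfrak c$ points. In these spaces, the suns of Corollary 1 are therefore as small as possible. Whether $\ell^1(\Gamma)$ contains a disconnected Chebyshev sun when $\aleph_0\le|\Gamma|<\mathfrak c$ is not decided by our arguments.

## Appendix: Proofs

**Proof of Proposition 1.** Suppose that $a\in A$ is a nearest point in $A$ to $b\in B$. For $\lambda\in(0,1)$, set $p_\lambda=a+\lambda(b-a)$. For every $a'\in A$,
$$
\|p_\lambda-a'\|\ge\|b-a'\|-(1-\lambda)\|b-a\|\ge\lambda\|b-a\|=\|p_\lambda-a\|.
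$$
If $2\lambda\|b-a\|<d(a,B)$, then also $d(p_\lambda,B)>\|p_\lambda-a\|$. For such $\lambda$ we have $a\in P_M(p_\lambda)$ and $p_\lambda\notin M$. Since $M$ is a strict sun, $a\in P_M(b)=\{b\}$, a contradiction. ∎

**Proof of Proposition 2.** Well-order $X$ in type $\kappa$, and suppose that $x_\alpha$ has been chosen for all $\alpha<\beta$. Each $L_\alpha$ meets $Y$ in at most one point, and $|Y|=\kappa>|\beta|$. So these lines do not cover $X_\beta\supseteq Y$. Let $x_\beta$ be the first point of $X_\beta$ that they miss.

For $\alpha<\beta$ we have $L_\alpha\subseteq X_\beta$, while $L_\beta\cap X_\beta=\{x_\beta\}$. Hence the lines are pairwise disjoint.

By König's theorem, $\kappa^{\aleph_0}=\kappa$ implies that $\kappa$ has uncountable cofinality. Since supports are countable, each $p\in X$ belongs to $X_\gamma$ for some $\gamma<\kappa$. If $p$ were on no line, it would be preceded by all the points $x_\beta$ with $\gamma\le\beta<\kappa$. There are $\kappa$ of these, which is impossible in a well-order of type $\kappa$. ∎

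For a $1$-Lipschitz function $g$ on a normed space, define the *defect*
$$
\delta_g(p,q)=\|p-q\|-|g(p)-g(q)|\ge0.
$$
By the triangle inequality in $\mathbb R$,
$$
\|p-q\|=\|p-w\|+\|w-q\|\quad\Longrightarrow\quad\delta_g(p,q)\ge\delta_g(p,w)+\delta_g(w,q). \tag{3}
$$

**Lemma 1.** *Let $Z$ be a normed space, $x\in Z$, and $g:Z\to\mathbb R$ a $1$-Lipschitz function such that $\delta_g(z,x)>0$ for all $z\ne x$. Define $\hat g$ on $Z\oplus_1\mathbb R$ by*
$$
\hat g(z,t)=g(z)+t-\tanh|t|\,\tanh\big(g(z)-g(x)\big)-\tanh t\,\tanh\|z-x\|.
$$
*Then $\hat g$ is $1$-Lipschitz, and:*

1. *$\hat g(z,0)=g(z)$ and $\hat g(x,t)=g(x)+t$;*
2. *$\delta_{\hat g}\big((z,t),(z,t')\big)>0$ if $z\ne x$ and $t\ne t'$;*
3. *if $z\neq z'$, then $\delta_{\hat g}\big((z,t),(z',t)\big)\ge(1-\tanh|t|)\,\delta_g(z,z')$, and the inequality is strict when $t\ne0$.*

**Proof.** Point 1 is immediate.

For point 2, put $a=g(z)-g(x)$ and $n=\|z-x\|$, so that $|a|<n$. For $t\neq0$,
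$$
\partial_t\hat g(z,t)=1-\operatorname{sech}^2t\,\big(\tanh n+\operatorname{sgn}(t)\tanh a\big).
$$
The bracket belongs to $(0,2)$, so the derivative belongs to $(-1,1)$. Hence $|\hat g(z,t)-\hat g(z,t')|<|t-t'|$ for $t\neq t'$.

For point 3, parametrize the segment from $z$ to $z'$ by arc length as $z_\theta$, with $\theta\in[0,\ell]$ and $\ell=\|z-z'\|$. Put
$$
a(\theta)=g(z_\theta)-g(x),\qquad n(\theta)=\|z_\theta-x\|,\qquad h(\theta)=\hat g(z_\theta,t),\qquad\mu=\tanh|t|.
$$
The functions $a$ and $n$ are $1$-Lipschitz. Thus $h$ is Lipschitz and, almost everywhere,
$$
h'=(1-\mu\operatorname{sech}^2a)\,a'-\tanh t\,(\operatorname{sech}^2n)\,n'.
$$
Choose $\omega\in\{-1,1\}$ with $\omega\,(h(\ell)-h(0))=|h(\ell)-h(0)|$. Since $|n'|\le1$ and $1-\omega a'\ge0$,
$$
\begin{aligned}
1-\omega h'&\ge(1-\mu\operatorname{sech}^2a)(1-\omega a')+\mu\,(\operatorname{sech}^2a-\operatorname{sech}^2n)\\
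&\ge(1-\mu)(1-\omega a')+\mu\,(\operatorname{sech}^2a-\operatorname{sech}^2n).
\end{aligned}
$$
Integration gives
$$
\ell-|h(\ell)-h(0)|\ge(1-\mu)\,\delta_g(z,z')+\mu\int_0^\ell(\operatorname{sech}^2a-\operatorname{sech}^2n)\,\mathrm d\theta.
$$
The integral is positive, because $|a(\theta)|<n(\theta)$ for all but at most one value of $\theta$. This proves the inequality in point 3.

The estimates show that $\hat g$ is $1$-Lipschitz in each variable, and hence on $Z\oplus_1\mathbb R$. ∎

**Proof of Proposition 3.** Fix $s$, and write $G$ for $G_s$ and $\delta$ for its defect. By recursion on $\beta\le\kappa$, we define $G$ on $X_\beta$, each time extending the previous definitions, so that the following holds.

$(S_\beta)$ *$G$ is $1$-Lipschitz on $X_\beta$. If $p,q\in X_\beta$ are distinct and $\delta(p,q)=0$, then $p,q\in L_\alpha$ for some $\alpha<\beta$.*

The choice $G=0$ on $X_0=Y$ satisfies $(S_0)$.

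**Successor steps.** Assume $(S_\beta)$. The point $x_\beta$ lies on no $L_\alpha$ with $\alpha<\beta$, so $\delta(z,x_\beta)>0$ for all $z\in X_\beta\setminus\{x_\beta\}$. Apply Lemma 1 with $Z=X_\beta$ and $x=x_\beta$, identifying $z+te_\beta$ with $(z,s_\beta t)$. It shows that (1) is a $1$-Lipschitz extension of $G$ to $X_{\beta+1}$ and that point 1 of the proposition holds for $\beta$.

Let $p=z+te_\beta$ and $q=z'+t'e_\beta$ be distinct, with $z,z'\in X_\beta$ and $\delta(p,q)=0$.

- Suppose $t\ne t'$. By (3) with $w=z+t'e_\beta$, we get $\delta(z+te_\beta,z+t'e_\beta)=0$. Point 2 of Lemma 1 gives $z=x_\beta$. Symmetrically $z'=x_\beta$, so $p,q\in L_\beta$.
- Suppose $t=t'$. Then $z\ne z'$, and point 3 of Lemma 1 forces $t=0$. So $p,q\in X_\beta$, and $(S_\beta)$ applies.

Thus $(S_{\beta+1})$ holds.

**Limit steps.** Let $\beta\le\kappa$ be a limit ordinal. The union of the $X_\alpha$ with $\alpha<\beta$ is dense in $X_\beta$, so $G$ has a unique $1$-Lipschitz extension to $X_\beta$.

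Let $p,q\in X_\beta$ be distinct. If both belong to some $X_\alpha$ with $\alpha<\beta$, then $(S_\alpha)$ applies. Otherwise we may assume that the support of $p$ is cofinal in $\beta$, and we show that $\delta(p,q)>0$.

Choose $\alpha<\beta$ such that $p(\alpha)\ne0$ and $\Pi_\alpha p\ne\Pi_\alpha q$. Set
$$
w=\Pi_\alpha q+(p-\Pi_\alpha p),\qquad D_\gamma=\delta(\Pi_\gamma p,\Pi_\gamma w)\quad\text{for }\alpha<\gamma\le\beta.
$$
The points $p$ and $w$ have the same coordinates from $\alpha$ on. Point 3 of Lemma 1 therefore gives
$$
D_{\alpha+1}>0\qquad\text{and}\qquad D_{\gamma+1}\ge(1-\tanh|p(\gamma)|)\,D_\gamma\quad\text{for }\alpha<\gamma<\beta.
$$
If $\gamma$ is a limit ordinal, then $D_\gamma=\lim_{\xi\uparrow\gamma}D_\xi$ by continuity of $G$. By transfinite induction,
$$
\delta(p,w)=D_\beta\ge D_{\alpha+1}\prod_{\alpha<\gamma<\beta}(1-\tanh|p(\gamma)|).
$$
The product is positive, since its factors are positive and $\sum_\gamma\tanh|p(\gamma)|\le\|p\|$. As $\|p-q\|=\|p-w\|+\|w-q\|$, (3) yields $\delta(p,q)>0$. Thus $(S_\beta)$ holds, and $(S_\kappa)$ is point 2.

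**Dependence on $s$.** The first assertion of point 3 is clear from the recursion. For the second, we use induction on $\beta$ to show that $s\mapsto G_s(p)$ is continuous for all $p\in X_\beta$. The case $\beta=0$ is trivial. At successor steps, the right side of (1) is a continuous function of $s_\beta$, $G_s(z)$, and $G_s(x_\beta)$. At limit steps,
$$
|G_s(p)-G_s(\Pi_\alpha p)|\le\|p-\Pi_\alpha p\|\longrightarrow0\qquad\text{as }\alpha\uparrow\beta,
$$
uniformly in $s$. ∎

**Proof of Theorem 1.** Define
$$
\sigma(p,q)=\max_{s\in\{-1,1\}^\kappa}|G_s(p)-G_s(q)|,\qquad\rho(p,q)=\tfrac34\|p-q\|+\tfrac14\sigma(p,q).
$$
The maximum is attained, by Tychonoff's theorem and point 3 of Proposition 3. Since $\sigma$ is a pseudometric, $\rho$ is a metric.

(a) If $p$ and $q$ lie on the same line, then $\sigma(p,q)=\|p-q\|$ by point 1 of Proposition 3. Otherwise $\sigma(p,q)<\|p-q\|$, by point 2 and the attainment of the maximum.

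(b) For $z\in X_\beta$,
$$
G_s(x_\beta+te_\beta)-G_s(z)=\big(G_s(x_\beta)-G_s(z)\big)+s_\beta t,
$$
and the bracket does not depend on $s_\beta$. Maximizing the absolute value first over $s_\beta$ and then over the other signs gives $\sigma(x_\beta+te_\beta,z)=|t|+\sigma(x_\beta,z)$. The norm distance satisfies the same identity, and hence so does $\rho$.

(c) For $z\in X_\beta$,
$$
\|p-z\|=\|\Pi_\beta p-z\|+\|p-\Pi_\beta p\|\qquad\text{and}\qquad\sigma(p,z)\ge\sigma(\Pi_\beta p,z)-\|p-\Pi_\beta p\|.
$$
Add these with weights $\frac34$ and $\frac14$. ∎

**Proof of Theorem 2.** Note that $M_\beta\subseteq X_\beta$. By (b) and (2),
$$
\rho(y_\gamma,z)=r_\gamma+\rho(x_\gamma,z)\qquad z\in X_\gamma. \tag{4}
$$

**Step 1: later points do not change earlier distances.** Let $z\in X_\beta$ and $\beta\le\gamma<\kappa$. By (4),
$$
\rho(z,y_\gamma)=\rho(z,x_\gamma)+\rho(x_\gamma,M_\gamma)\ge\rho(z,M_\gamma).
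$$
So $\rho(z,M_{\gamma+1})=\rho(z,M_\gamma)$. At limit ordinals $M_\gamma$ is the union of its predecessors, and transfinite induction gives
$$
\rho(z,M)=\rho(z,M_\beta)\qquad z\in X_\beta. \tag{5}
$$

**Step 2: proof of (i) and (ii).** Let $p=y_\beta+te_\beta$. By (a), $\rho(p,y_\beta)=|t|$. By (b),
$$
\rho(p,M_\beta)=|r_\beta+t|+r_\beta\ge|t|.
$$
Since $p\in X_{\beta+1}$, (5) gives $\rho(p,M)=|t|$. In particular, $p\in M$ only if $t=0$, so $M\cap L_\beta=\{y_\beta\}$.

Any other $m\in M$ lies on a different line, and (a) yields
$$
\|p-m\|>\rho(p,m)\ge|t|=\|p-y_\beta\|.
$$
This proves (i). The lines cover $X$, and the ray from $y_\beta$ through a point of $L_\beta$ stays in $L_\beta$. Hence $M$ is a Chebyshev sun.

If $m\in M\cap Y$, then (5) with $\beta=0$ gives $\rho(m,C)=0$. Since $C$ is closed and $\rho$ is equivalent to the norm distance, $m\in C$. This proves (ii).

**Step 3: gaps persist.** We claim the following. Let $M_\beta=A_\beta\cup B_\beta$, with both sets nonempty and $\rho(A_\beta,B_\beta)\ge\varepsilon>0$. Then $M=A\cup B$ for some $A\supseteq A_\beta$ and $B\supseteq B_\beta$ with $\rho(A,B)\ge\varepsilon$.

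We extend the partition recursively, taking unions at limit ordinals. Suppose that $M_\gamma=A_\gamma\cup B_\gamma$ with $\rho(A_\gamma,B_\gamma)\ge\varepsilon$. One of the two sets, say $A_\gamma$, is at $\rho$-distance $r_\gamma$ from $x_\gamma$. Add $y_\gamma$ to that set. For every $b\in B_\gamma$, (4) gives
$$
\rho(y_\gamma,b)=\rho(x_\gamma,A_\gamma)+\rho(x_\gamma,b)\ge\rho(b,A_\gamma)\ge\varepsilon,
$$
which proves the claim.

**Step 4: chain components.** Fix $m\in M\setminus C$. For $\varepsilon>0$, let $K_\varepsilon$ be the set of points that can be joined to $m$ by a finite chain in $M$ whose steps have $\rho$-length less than $\varepsilon$. These sets decrease as $\varepsilon\downarrow0$, and every point of $M\setminus K_\varepsilon$ is at $\rho$-distance at least $\varepsilon$ from $K_\varepsilon$. Since $\rho$ does not exceed the norm distance, (iii) follows once we prove that
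$$
K:=\bigcap_{\varepsilon>0}K_\varepsilon=\{m\}.
$$

We first establish two facts. The first is
$$
y_\gamma\in K_\varepsilon\ \text{ and }\ K_\varepsilon\cap M_\gamma\ne\varnothing\quad\Longrightarrow\quad2r_\gamma<\varepsilon\ \text{ and }\ \rho(x_\gamma,K_\varepsilon\cap M_\gamma)=r_\gamma. \tag{6}
$$
Indeed, $\rho(y_\gamma,M_\gamma)=2r_\gamma$ by (4). If $2r_\gamma\ge\varepsilon$, apply Step 3 to $M_{\gamma+1}=\{y_\gamma\}\cup M_\gamma$. We get a partition of $M$ that no chain with steps less than $\varepsilon$ can cross, although $K_\varepsilon$ meets both parts. So $2r_\gamma<\varepsilon$. By (4) again, every $a\in M_\gamma$ with $\rho(x_\gamma,a)<\varepsilon-r_\gamma$ satisfies $\rho(y_\gamma,a)<\varepsilon$, and thus belongs to $K_\varepsilon$. Since $\varepsilon-r_\gamma>r_\gamma=\rho(x_\gamma,M_\gamma)$, this proves (6).

The second fact is
$$
z\in X_\beta\ \text{ and }\ K_\varepsilon\cap M_\beta\ne\varnothing\quad\Longrightarrow\quad\rho(z,K_\varepsilon)=\rho(z,K_\varepsilon\cap M_\beta). \tag{7}
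$$
Indeed, if $\gamma\ge\beta$ and $y_\gamma\in K_\varepsilon$, then (4) and (6) give
$$
\rho(z,y_\gamma)=\rho(z,x_\gamma)+\rho(x_\gamma,K_\varepsilon\cap M_\gamma)\ge\rho(z,K_\varepsilon\cap M_\gamma).
$$
Now (7) follows by transfinite induction, as in Step 1.

Let $\beta(\varepsilon)$ be the least $\beta$ such that $K_\varepsilon\cap M_\beta\ne\varnothing$. This ordinal does not decrease as $\varepsilon\downarrow0$. Set $\eta=\sup_{\varepsilon>0}\beta(\varepsilon)$. We have $\eta<\kappa$, because $m$ belongs to every $K_\varepsilon$ and to some $M_\beta$ with $\beta<\kappa$.

**Step 5: $K\subseteq X_\eta$.** The function
$$
\varphi(p)=\lim_{\varepsilon\downarrow0}\rho(p,K_\varepsilon)=\sup_{\varepsilon>0}\rho(p,K_\varepsilon)\le\rho(p,m)
$$
is nonnegative and $1$-Lipschitz, and it vanishes on $K$.

Fix $\beta$ with $\eta\le\beta<\kappa$. For all small $\varepsilon$, the sets $K_\varepsilon\cap M_{\beta+1}$ and $K_\varepsilon\cap M_\beta$ have the same closure. This is clear if $y_\beta\notin K$. If $y_\beta\in K$, then (6) holds for every $\varepsilon$. It follows that $r_\beta=0$ and that $y_\beta=x_\beta$ is at distance zero from $K_\varepsilon\cap M_\beta$.

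For $p\in X$ and small $\varepsilon$, (7) and (c) now give
$$
\rho(\Pi_{\beta+1}p,K_\varepsilon)=\rho(\Pi_{\beta+1}p,K_\varepsilon\cap M_\beta)\ge\rho(\Pi_\beta p,K_\varepsilon)+\tfrac12|p(\beta)|.
$$
Letting $\varepsilon\downarrow0$, we obtain
$$
\varphi(\Pi_{\beta+1}p)\ge\varphi(\Pi_\beta p)+\tfrac12|p(\beta)|.
$$
Transfinite induction, with the continuity of $\varphi$ at limit ordinals, yields $\varphi(p)\ge\frac12\|p-\Pi_\eta p\|$. Therefore $K\subseteq X_\eta$.

**Step 6: $K$ is a singleton.** By (ii), $m\notin Y=X_0$, so Step 5 implies $\eta>0$. For small $\varepsilon$ we thus have $\beta(\varepsilon)>0$. By minimality, $\beta(\varepsilon)$ is a successor ordinal, and $K_\varepsilon\cap M_{\beta(\varepsilon)}$ consists of a single point $w_\varepsilon$.

Let $p\in K$ and $z=\Pi_{\beta(\varepsilon)}p$. By (7),
$$
\rho(z,w_\varepsilon)=\rho(z,K_\varepsilon)\le\rho(z,p).
$$
Since $p\in X_\eta$,
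$$
\rho(p,w_\varepsilon)\le2\|p-z\|=2\sum_{\beta(\varepsilon)\le\gamma<\eta}|p(\gamma)|\longrightarrow0\qquad\text{as }\varepsilon\downarrow0.
$$
Every point of $K$ is therefore the limit of $w_\varepsilon$, which does not depend on $p$. Hence $K=\{m\}$, and (iii) is proved.

By (iii), a connected subset of $M$ with more than one point is contained in $C$. This gives the last assertion. ∎

**Proof of Corollary 1.** Apply Theorem 2 with $\kappa=\mathfrak c$, $Y=\mathbb R$, and $C=\{0\}$. We obtain a totally disconnected Chebyshev sun $M$ in a space isometric to $\ell^1(\mathfrak c)$. It has cardinality $\mathfrak c$, since it has one point on each line.

In $\ell^1(\mathfrak c)\oplus_1Z$ we have $P_{M\times\{0\}}(p,z)=P_M(p)\times\{0\}$. If $P_M(p)=\{y\}$, the points of the ray from $(y,0)$ through $(p,z)$ have first component $y+\lambda(p-y)$, whose nearest point in $M$ is $y$. So $M\times\{0\}$ is a Chebyshev sun.

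Finally, $\ell^1(\mathfrak c)$ is an $\ell^1$-summand of $\ell^1(\Gamma)$ when $|\Gamma|\ge\mathfrak c$. The space $C(Q)^*$ is the $\ell^1$-sum of $\ell^1(Q)$ and the space of Radon measures that vanish on points. ∎

**Proof of Corollary 2.** *(i) implies (ii).* A Chebyshev set is closed, and so are its components. A closed subset of a Banach space is complete.

*(ii) implies (i).* By the Kuratowski embedding, $S$ is isometric to a subset $C$ of a Banach space $Y_0$. The set $C$ is closed because $S$ is complete. Choose an infinite cardinal $\kappa\ge|Y_0|$ with $\kappa^{\aleph_0}=\kappa$, and set $Y=Y_0\oplus_1\ell^1(\kappa)$. Then $|Y|=\kappa$, and by Theorem 2 the connected set $C$ is a component of a Chebyshev sun in $X$. ∎

**Proof of Theorem 3.** Choose $c_1,\dots,c_n\in Y$ at mutual distances at least $2$. For a partition $\kappa=\Gamma_1\cup\dots\cup\Gamma_n$, define
$$
H_i(p)=\|\Pi_0p-c_i\|+\sum_{\beta\in\Gamma_i}p(\beta)+\sum_{\beta\notin\Gamma_i}|p(\beta)|,\qquad H=\min_iH_i.
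$$
The value $H_i(x_\beta)$ depends only on how the ordinals below $\beta$ are distributed. We can therefore define the partition recursively, by placing $\beta$ in $\Gamma_i$ for the least $i$ that minimizes $H_i(x_\beta)$.

Each $H_i$ is convex and $1$-Lipschitz, and
$$
H_i+H_j\ge\|c_i-c_j\|\ge2\qquad i\ne j. \tag{8}
$$
Each $\Gamma_i$ is nonempty. Indeed, $c_i$ lies on some $L_\beta$, and since $c_i\in X_\beta$ it equals $x_\beta$. As $H_i(c_i)=0<H_j(c_i)$ for $j\ne i$, we have $\beta\in\Gamma_i$.

If $\beta\in\Gamma_i$, then $H_i(x_\beta+te_\beta)=H(x_\beta)+t$, whereas $H_j(x_\beta+te_\beta)\ge H(x_\beta)+|t|$ for $j\ne i$. Thus
$$
H(x_\beta+te_\beta)=H(x_\beta)+t\qquad\beta<\kappa,\ t\in\mathbb R.
$$

Let $G=G_s$ with $s_\beta=1$ for all $\beta$, and set
$$
F=H+\varepsilon\tanh(G-H),\qquad F_i=H_i+\varepsilon\tanh(G-H_i),
$$
$$
N=\{F\le0\},\qquad N_i=\{F_i\le0\}.
$$
The map $h\mapsto h+\varepsilon\tanh(g-h)$ is increasing for each real $g$. So $F=\min_iF_i$ and $N=\bigcup_iN_i$. By the mean value theorem, for all $p,q\in X$ there is $\theta\in(0,\varepsilon]$ such that
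$$
F(p)-F(q)=(1-\theta)\big(H(p)-H(q)\big)+\theta\big(G(p)-G(q)\big). \tag{9}
$$
The same holds with $F_i$ and $H_i$ in place of $F$ and $H$. In particular, $F$ and the $F_i$ are $1$-Lipschitz.

**$N$ is a Chebyshev sun.** By (9), $F$ has slope $1$ along each line, and $|F(p)-F(q)|<\|p-q\|$ for points on different lines. Let $y$ be the zero of $F$ on $L_\beta$, so that $N\cap L_\beta=\{y-ue_\beta\mid u\ge0\}$. For $t>0$ and $m\in N\setminus L_\beta$,
$$
\|y+te_\beta-m\|>t-F(m)\ge t.
$$
Hence $P_N(y+te_\beta)=\{y\}$ for all $t\ge0$. These rays cover $X\setminus N$.

**The sets $N_i$ are separated.** Since $|F_i-H_i|\le\varepsilon$, we have $H_i\le\varepsilon$ on $N_i$. For $p\in N_i$ and $q\in N_j$ with $i\neq j$, (8) gives
$$
\|p-q\|\ge H_j(p)-H_j(q)\ge2-2\varepsilon>1.
$$

**The shape of $N_i$.** Fix $\beta\in\Gamma_i$. Then $H_i(p+te_\beta)=H_i(p)+t$ for all $p$ and $t$. Translation by $-\varepsilon e_\beta$ therefore maps $N_i$ into the closed convex set $\{H_i\le0\}$, and maps that set into $N_i$. Their Hausdorff distance is at most $\varepsilon$.

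Moreover, (9) for $F_i$ gives
$$
(1-2\varepsilon)t\le F_i(p+te_\beta)-F_i(p)\le t\qquad p\in X,\ t\ge0. \tag{10}
$$
Let $T$ replace the coordinate $p(\beta)$ by $F_i(p)$ and leave the rest of $p$ unchanged. The map $T$ is Lipschitz, and by (10) it is a bijection of $X$. Since $F_i$ is $1$-Lipschitz, (10) also gives
$$
(1-2\varepsilon)\,|p(\beta)-q(\beta)|\le\|Tp-Tq\|,
$$
so $T^{-1}$ is Lipschitz. Finally, $T(N_i)=\{p\mid p(\beta)\le0\}$. Each $N_i$ is thus bi-Lipschitz homeomorphic to a closed half-space. In particular it is connected, and $N_1,\dots,N_n$ are the components of $N$. ∎

## References

[1] A. R. Alimov, Connectedness of suns in the space $c_0$, *Izv. Math.* 69 (2005), 651–666.

[2] A. R. Alimov, Bounded contractibility of strict suns in three-dimensional spaces, *J. Math. Sci.* 250 (2020), 385–390.

[3] A. R. Alimov and I. G. Tsar'kov, Connectedness and solarity in problems of best and near-best approximation, *Russian Math. Surveys* 71 (2016), 1–77.

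[4] B. Brosowski and F. Deutsch, On some geometric properties of suns, *J. Approx. Theory* 10 (1974), 245–267.

[5] A. L. Brown, On the connectedness properties of suns in finite dimensional spaces, *Proc. Centre Math. Anal. Austral. Nat. Univ.* 20 (1988), 1–15.

[6] E. Castagnoli, G. Cattelan, F. Maccheroni, C. Tebaldi, and R. Wang, Star-shaped risk measures, *Oper. Res.* 70 (2022), 2637–2654.

[7] C. B. Dunham, Chebyshev sets in $C[0,1]$ which are not suns, *Canad. Math. Bull.* 18 (1975), 35–37.

[8] N. V. Efimov and S. B. Stechkin, Some properties of Chebyshev sets, *Dokl. Akad. Nauk SSSR* 118 (1958), 17–19.

[9] V. Klee, Dispersed Chebyshev sets and coverings by balls, *Math. Ann.* 257 (1981), 251–260.

[10] V. A. Koshcheev, The connectivity and approximative properties of sets in linear normed spaces, *Math. Notes* 17 (1975), 114–119.

[11] V. A. Koshcheev, Connectedness and solar properties of sets in normed linear spaces, *Math. Notes* 19 (1976), 158–164.

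[12] V. A. Koshcheev, An example of a disconnected sun in a Banach space, *Math. Notes* 26 (1979), 535–537.

[13] P. Koszmider and P. Szewczak, On disjoint tilings of $\ell_1(\kappa)$ by star-shaped bodies, arXiv:2609.35180 (2026).

[14] I. G. Tsar'kov, Solarity and connectedness of sets in the space $C[a,b]$ and in finite-dimensional polyhedral spaces, *Sb. Math.* 213 (2022), 268–282.

[15] L. P. Vlasov, Approximative properties of sets in normed linear spaces, *Russian Math. Surveys* 28:6 (1973), 1–66.
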